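\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Jbb}{\mathbb{J}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gbc}{\mathsf{GBC}}
\newcommand{\aca}{\mathsf{ACA}}
\newcommand{\atro}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_k\mbox{-}\mathsf{CA}}
\newcommand{\DCA}{\Delta^1_k\mbox{-}\mathsf{CA}}
\newcommand{\SSep}{\Sigma^1_k\mbox{-}\mathsf{Sep}}
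\newcommand{\PSep}{\Pi^1_k\mbox{-}\mathsf{Sep}}
\newcommand{\SAC}{\Sigma^1_k\mbox{-}\mathsf{AC}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Separation without comprehension in\\ second order arithmetic and class theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
The schema of $\Sigma^1_k$ separation asserts that any two disjoint $\Sigma^1_k$ properties are separated by a set. In second order arithmetic it is equivalent to $\atro$ for $k=1$ and to $\Pi^1_2$ comprehension for $k=2$. We settle its relation to comprehension at all remaining levels. For every $k\geq 3$, $\Sigma^1_k$ separation does not imply $\Pi^1_k$ comprehension, even in the presence of $\Sigma^1_k$ choice. Nor does it imply $\Pi^1_k$ separation. The same holds for every $k\geq 1$ in third order arithmetic and, assuming an inaccessible cardinal, in G\"odel-Bernays class theory.

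More generally, at these levels only the obvious implications hold between conjunctions of $\Delta^1_k$ comprehension, $\Pi^1_k$ separation, $\Sigma^1_k$ separation, $\Sigma^1_k$ choice and $\Pi^1_k$ comprehension. The proof constructs independent $\Sigma^1_k$ statements that can be made true by forcing without changing the truth value of any $\Sigma^1_{k-1}$ statement with parameters.
\end{abstract}

\section{Introduction}

This article compares $\Sigma^1_k$ separation with the principles of comprehension and choice of the same level. In second order arithmetic the first two levels are well understood. For $k=1$ there is a chain of strict implications
\[ \Pi^1_1\mbox{-}\mathsf{CA} \;\Rightarrow\; \Sigma^1_1\mbox{-}\mathsf{Sep} \;\Rightarrow\;
   \Sigma^1_1\mbox{-}\mathsf{AC} \;\Rightarrow\; \Pi^1_1\mbox{-}\mathsf{Sep} \;\Rightarrow\;
   \Delta^1_1\mbox{-}\mathsf{CA}, \]
whose second member is $\atro$; see Simpson \cite{simpson}, Steel \cite{steel} and Montalb\'an \cite{montalban}. For $k=2$ the first two members of the corresponding chain are equivalent, and so are the last three \cite[VII.6]{simpson}. These equivalences rest on $\Pi^1_1$ uniformization, which has no provable counterpart further up. This leaves the question whether $\Sigma^1_k$ separation implies $\Pi^1_k$ comprehension when $k\geq 3$.

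If the natural numbers are replaced by the universe of sets or by the reals, the question arises already for $k=1$. Well-foundedness is then a first order property, and several of the familiar equivalences around $\atro$ break down. For class theory, where $\Sigma^1_1$ separation also goes by the name $\Pi^1_1$ reduction, see Sato \cite{sato} and Fujimoto \cite{fujimoto}. For third order arithmetic see Schweber \cite{schweber}.

To our knowledge the question has been open in all these cases. We show that the answer is always negative, even if $\Sigma^1_k$ choice is added. So in second order arithmetic $k=2$ is the only level at which $\Sigma^1_k$ separation yields $\Pi^1_k$ comprehension. In addition, the five principles no longer form a chain, since neither of the two separation principles implies the other. Theorem~\ref{t:main} determines all implications between their conjunctions. Its class-theoretic half assumes an inaccessible cardinal.

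The next section fixes the schemas and the structures. In Section~\ref{s:forests} we describe forcings which add generic objects along a forest so that the forest can be recovered in the extension. For arithmetic this is a theorem of Friedman, Gitman and Kanovei \cite{fgk}; in the other cases we give a direct construction. Section~\ref{s:buttons} chooses the forests so that their differences become visible exactly at level $k$. The resulting extensions are combined in Section~\ref{s:models} to give the required models. The last section contains some extensions and a comparison with related work.

\section{Separation, choice and comprehension}

We use a two-sorted language with first order variables $a,d,i,\ldots$ and second order variables $X,Y,Z,\ldots$, whose values we call \emph{classes}. Formulas without class quantifiers are \emph{elementary}, or $\Sigma^1_0$, or $\Pi^1_0$. A $\Sigma^1_{k+1}$ formula is a $\Pi^1_k$ formula preceded by a possibly empty block of existential class quantifiers, and dually for $\Pi^1_{k+1}$. We put $(Z)_a:=\{d:(a,d)\in Z\}$. Parameters of both sorts are permitted in the following schemas.
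\begin{itemize}
\item
$\PCA$: \ $\exists X\forall a(a\in X\leftrightarrow\varphi(a))$ for $\varphi$ in $\Pi^1_k$.
\item
$\DCA$: \ $\forall a(\varphi(a)\leftrightarrow\psi(a))\to\exists X\forall a(a\in X\leftrightarrow\varphi(a))$ for $\varphi$ in $\Sigma^1_k$ and $\psi$ in $\Pi^1_k$.
\item
$\SAC$: \ $\forall a\exists Y\varphi(a,Y)\to\exists Z\forall a\,\varphi(a,(Z)_a)$ for $\varphi$ in $\Sigma^1_k$.
\item
$\SSep$: \ for $\varphi_0,\varphi_1$ in $\Sigma^1_k$,
\[ \neg\exists a(\varphi_0(a)\land\varphi_1(a))\;\to\;
   \exists X\forall a((\varphi_0(a)\to a\in X)\land(\varphi_1(a)\to a\notin X)). \]
\item
$\PSep$: \ the same for $\varphi_0,\varphi_1$ in $\Pi^1_k$.
\end{itemize}
Our base theory for arithmetic is $\aca$, that is, $\aca_0$ with induction for all formulas. Our base theory for classes is $\gbc^+$, that is, G\"odel-Bernays set theory with global choice in which the subset and replacement schemas are extended to all formulas. Over either of them we have
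\begin{equation}\label{e:diagram}
\begin{array}{ccccc}
 & & \PCA & \Rightarrow & \SSep \\
 & & \Downarrow & & \Downarrow \\
\SAC & \Rightarrow & \PSep & \Rightarrow & \DCA.
\end{array}\tag{$*$}
\end{equation}
For the arrow on the left, choose for each $a$ a class $Y$ with $(0\in Y\land\neg\varphi_1(a))\lor(0\notin Y\land\neg\varphi_0(a))$. The other arrows are immediate.

\medskip

\noindent\textbf{Convention}. The metatheory is $\zfc$, and talk of generic extensions is understood in the usual way. Throughout, $\kappa$ is an infinite regular cardinal with $\kappa^{<\kappa}=\kappa$. We set
\[ b:=2 \ \mbox{ if $\kappa=\omega$},\qquad b:=0 \ \mbox{ if $\kappa>\omega$}, \]
and fix a natural number $k>b$. For $\xi,\eta<\kappa$, the G\"odel pair of $\xi$ and $\eta$ is written $[\xi,\eta]$.

\medskip

All our structures have the form $(H_\kappa,\Xcal,\in)$, where $H_\kappa$ consists of the sets of hereditary size less than $\kappa$ and $\Xcal$ is a family of subsets of $H_\kappa$. For $\kappa=\omega$ we identify them with $\omega$-models of second order arithmetic. If $\kappa$ is inaccessible, then $H_\kappa=V_\kappa$. Given a transitive model $N$ of $\zfc$, we write $\M(N)$ for the \emph{full} structure of $N$, whose classes are all subsets of $H_\kappa$ in $N$.

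By $\M\prec_n\M'$ we mean that $\M$ is a substructure of $\M'$ with the same first order part and that the two agree on all $\Sigma^1_n$ formulas with parameters from $\M$. In this case $\Sigma^1_{n+1}$ formulas persist upwards. If $N'$ is a forcing extension of $N$ with the same $H_\kappa$, then $\M(N)\prec_b\M(N')$. This is Shoenfield's theorem for $\kappa=\omega$ and is trivial otherwise.

\section{Forcing along forests}\label{s:forests}

\subsection{Forests and templates}

A \emph{forest} is a partial order in which the predecessors of every node form a finite chain. Its minimal nodes are its \emph{roots}, and a \emph{component} consists of a root and all nodes above it. A \emph{subforest} is a downward closed subset. A forest is \emph{coloured} if each component carries a colour $i<\kappa$. An \emph{embedding} is an isomorphism onto a subforest; it has to preserve colours if there are any. Two nodes are \emph{siblings} if they have the same immediate predecessor or are roots of the same colour.

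Let $\Omega$ be the coloured forest which has $\kappa^+$ roots of each colour and in which every node has $\kappa^+$ immediate successors.

\begin{definition}
A \emph{template} is a set $R$ of sequences $\la i,u_1,\ldots,u_n\ra$ with $i<\kappa$ and $n\geq1$, closed under initial segments of this form. It comes with a preorder $\leq$ that compares only sequences with the same $i$ and $n$ and satisfies:
\begin{equation}\label{e:template}
\mbox{if $u,\,u\cat v\in R$ and $u'\leq u$, then $u'\cat v\in R$ and $u'\cat v\leq u\cat v$.}\tag{T}
\end{equation}
Let $p$ be a function on a subforest of $\Omega$. If $s\in\dom(p)$ has colour $i$ and $t_1<\ldots<t_n=s$ are the nodes up to $s$, we put
\[ p[s]:=\la i,p(t_1),\ldots,p(t_n)\ra. \]
For a subforest $S$ of $\Omega$, the forcing $\Pbb(S)$ consists of all $p$ such that $\dom(p)$ is a subforest of $S$ of size less than $\kappa$ and $p[s]\in R$ for all $s\in\dom(p)$. We set $q\leq p$ iff $\dom(q)\supseteq\dom(p)$ and $q[s]\leq p[s]$ for all $s\in\dom(p)$.
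\end{definition}

An isomorphism $e:S\to S'$ induces an isomorphism from $\Pbb(S)$ to $\Pbb(S')$ and a map on names. Both are again denoted by $e$.

\begin{lemma}\label{l:restriction}
Let $S\subseteq T$ be subforests of $\Omega$ and $p\in\Pbb(T)$. Every $q\in\Pbb(S)$ with $q\leq p\res S$ is compatible with $p$ in $\Pbb(T)$. Hence $\Pbb(S)$ is a complete suborder of $\Pbb(T)$.
\end{lemma}

\begin{proof}
By (\ref{e:template}), the function $q\cup p\res(T\setminus S)$ is a common extension of $p$ and $q$. Moreover, if two conditions of $\Pbb(S)$ have a common extension in $\Pbb(T)$, its restriction to $S$ is a common extension in $\Pbb(S)$.
\end{proof}

The next theorem lists what we need from a template. It is proved in the following two subsections.

\begin{theorem}\label{t:template}
There are a model $W$ of $\zfc$, a template $R\in W$ and $\Pi^1_b$ formulas $\Gen_n(i,Y_1,\ldots,Y_n)$ with parameters in $W$ such that the following holds whenever $G$ is $\Pbb(\Omega)$-generic over $W$.
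\begin{enumerate}[(1)]
\item
In $W$, the forcing $\Pbb(\Omega)$ has the $\kappa^+$-chain condition and adds no sequences of length less than $\kappa$.
\item
For every $g:\kappa\to\kappa$ in $W[G]$ there is an $h:\kappa\to\kappa$ in $W$ with $h(\gamma)>g(\gamma)$ for unboundedly many $\gamma$.
\item
Each node $s$ has a class $x_s$, obtained from $\{p[s]:p\in G,\ s\in\dom(p)\}$ by a rule independent of $s$. If $s$ has colour $i$ and $t_1<\ldots<t_n=s$ are the nodes up to $s$, put $\sigma_s:=\la i,x_{t_1},\ldots,x_{t_n}\ra$. Then the tuples $\sigma_s$ are pairwise distinct, and they are exactly the tuples that satisfy one of the formulas $\Gen_n$ in $\M(W[G])$.
\end{enumerate}
Here $W$ is a forcing extension of $L$ if $\kappa=\omega$, and a forcing extension of $V$ with the same $H_\kappa$ if $\kappa>\omega$.
\end{theorem}

\subsection{The case $\kappa=\omega$}

A \emph{perfect poset} is a set of perfect subtrees of $2^{<\omega}$, ordered by inclusion, which contains all basic clopen trees and is closed under finite unions and under nonempty meets. In particular, it is closed under restricting a tree to one of its nodes. Building on Jensen \cite{jensen}, Friedman, Gitman and Kanovei proved the following.

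\begin{theorem}[\cite{fgk}]\label{t:fgk}
In $L$ there are iterations $\Jbb_n$ of perfect posets, of length $n\geq1$ and each an initial part of the next, with the following properties. Let $\Jbb$ be their tree iteration along $\omega_1^{<\omega}$: a condition assigns coherently to each nonempty node $s$ of a finite subtree an element of $\Jbb_{|s|}$, and conditions are compared nodewise.
\begin{enumerate}[(i)]
\item
$\Jbb$ has the countable chain condition in $L$.
\item
In a $\Jbb$-generic extension of $L$, the sequences of $n$ reals that are $\Jbb_n$-generic over $L$ are exactly the sequences added at the nodes of length $n$.
\item
Being $\Jbb_n$-generic over $L$ is a $\Pi^1_2$ property.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:template} for $\kappa=\omega$]
Say that a real, or a perfect tree, has colour $i$ if it, or each of its branches, begins with $0^i1$. Let $R$ consist of all $\la i,u_1,\ldots,u_n\ra$ such that $\la u_1,\ldots,u_n\ra\in\Jbb_n$ and $u_1$ has colour $i$, ordered as in $\Jbb_n$. Property (\ref{e:template}) holds for every iteration. Let $\Gen_n$ say that $\la Y_1,\ldots,Y_n\ra$ is $\Jbb_n$-generic over $L$ and that $Y_1$ has colour $i$.

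Let $c:\omega_1\to\omega$ be generic over $L$ for finite partial functions, and put $W:=L[c]$. Give the node $\la\alpha\ra$ the colour $c(\alpha)$. In $W$, the resulting coloured forest $\Omega_c$ of nonempty sequences from $\omega_1^{<\omega}$ is isomorphic to $\Omega$.

The conditions of $\Jbb$ in which all trees at nodes of length $1$ have a colour are dense in $\Jbb$. They also form a dense subset of the two-step iteration which adds $c$ and then forces with $\Pbb(\Omega_c)$. So $W[G]$ is a $\Jbb$-generic extension of $L$, and (1) follows from (i). Let $x_s$ be the last real added at $s$. Distinct siblings receive distinct reals, because their trees can always be restricted to incomparable nodes. Hence (3) follows from (ii) and (iii).

For (2), note that $\Pbb(\Omega)\in L$, so that $c$ is generic over $L[G]$. A given $g$ lies in $L[G][c\res\alpha]$ for some $\alpha<\omega_1$. Then $h(n):=c(\alpha+n)$ is a Cohen real over this model, and so it exceeds $g$ infinitely often.
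\end{proof}

\subsection{The case $\kappa>\omega$}

Here we add a sequence $r$ that guesses an initial segment of every tuple of functions except those attached to the nodes of $\Omega$. For $\sigma=\la i,y_1,\ldots,y_n\ra$ we write $\sigma\res\delta$ for $\la i,y_1\res\delta,\ldots,y_n\res\delta\ra$.

\begin{proof}[Proof of Theorem~\ref{t:template} for $\kappa>\omega$]
First add a sequence $c$ of $\kappa^+$ Cohen functions from $\kappa$ to $\kappa$, using conditions of size less than $\kappa$. Let $\Cbb$ be the set of functions from a successor ordinal below $\kappa$ into $H_\kappa$, ordered by extension. Let $r:\kappa\to H_\kappa$ be $\Cbb$-generic over $V[c]$, and put $W:=V[c][r]$.

The template $R$ consists of all $\la i,y_1,\ldots,y_n\ra$ with $y_l:\gamma_l\to\kappa$ and $\kappa>\gamma_1\geq\ldots\geq\gamma_n$ such that
\begin{equation}\label{e:avoid}
\la i,y_1,\ldots,y_l\ra\res\delta\neq r(\delta)\quad\mbox{whenever $1\leq l\leq n$ and $0<\delta\leq\gamma_l$.}\tag{A}
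\end{equation}
It is ordered by coordinatewise extension, and (\ref{e:template}) is clear. The formula $\Gen_n$ says that $i<\kappa$, that the $Y_l$ are functions from $\kappa$ to $\kappa$, and that $\la i,Y_1,\ldots,Y_n\ra\res\delta\neq r(\delta)$ for $0<\delta<\kappa$. It is elementary in $r$. We let $x_s$ be the union of the $p(s)$ with $p\in G$.

In $V[c]$, let $\Dbb$ consist of the pairs $(\bar r,p)$ such that, for some \emph{height} $\gamma<\kappa$:
\begin{itemize}
\item
$\bar r\in\Cbb$ has domain $\gamma+1$;
\item
$p$ maps a subforest of $\Omega$ of size less than $\kappa$ to functions from $\gamma$ to $\kappa$;
\item
each $p[s]$ satisfies (\ref{e:avoid}) with $\bar r$ in place of $r$.
\end{itemize}

We claim that $\Dbb$ is dense in $\Cbb*\dot\Pbb(\Omega)$. Since $\Cbb$ is ${<}\kappa$-closed, we may start with a pair $(\bar r,\check p)$, where $\bar r$ has domain $\gamma+1$ and $\gamma$ exceeds the lengths of all $p(s)$. Extend each $p(s)$ to length $\gamma$ by a constant tail whose value $\nu_s<\kappa$ is not in the transitive closure of $\bar r$. For $\delta$ up to the old length of $p(s)$, requirement (\ref{e:avoid}) at $s$ is unaffected. For larger $\delta\leq\gamma$ it holds because the value $\nu_s$ occurs. This proves the claim.

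We can first add any nodes to $\dom(p)$ with the empty function as value, and we can take the $\nu_s$ pairwise distinct. So the $x_s$ are pairwise distinct functions from $\kappa$ to $\kappa$. By (\ref{e:avoid}), each $\sigma_s$ satisfies the appropriate $\Gen_n$.

The poset $\Dbb$ is ${<}\kappa$-closed. Given a descending sequence, take unions, and if the heights have a new supremum $\gamma$, put $\bar r(\gamma):=\varnothing$. Two elements of $\Dbb$ with the same $\bar r$ are compatible if their second components agree on their common domain. As $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that $\Dbb$ has the $\kappa^+$-chain condition. This gives (1).

Since $\Dbb\in V$, the sequence $c$ is generic over $V[r][G]$. A given $g$ lies in $V[r][G][c\res\alpha]$ for some $\alpha<\kappa^+$, and the next Cohen function exceeds $g$ unboundedly often. This gives (2).

To finish (3), suppose that $(\bar r_0,p_0)\in\Dbb$ forces that $\dot\sigma=\la i,\dot y_1,\ldots,\dot y_n\ra$, with $\dot y_l:\kappa\to\kappa$, differs from every $\dot\sigma_s$. Choose a descending sequence of conditions $(\bar r_m,p_m)$, $m<\omega$, with increasing heights $\gamma_m$, such that $(\bar r_{m+1},p_{m+1})$ decides $\dot\sigma\res\gamma_m$ and forces
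\[ \dot\sigma\res\gamma_{m+1}\neq\dot\sigma_s\res\gamma_{m+1}\quad\mbox{for all $s\in\dom(p_m)$.} \]
This is possible because $\Dbb$ is ${<}\kappa$-closed and $\dom(p_m)$ has size less than $\kappa$.

Let $\gamma:=\sup_m\gamma_m$, let $p$ be the nodewise union of the $p_m$, and let $\rho$ be the value that the sequence determines for $\dot\sigma\res\gamma$. Then $\rho\neq p[s]$ for every $s\in\dom(p)$. Hence we obtain a condition in $\Dbb$ if we extend $\bigcup_m\bar r_m$ by $\bar r(\gamma):=\rho$. This condition forces $\neg\Gen_n(\dot\sigma)$, as required.
\end{proof}

From now on we fix $W$, $R$ and $G$ as in Theorem~\ref{t:template}. All forests and embeddings are taken in $W$. For a subforest $S$ of $\Omega$ we set
\[ W(S):=W[G\cap\Pbb(S)]\quad\mbox{and}\quad\M(S):=\M(W(S)). \]

\section{Independent statements at level $k$}\label{s:buttons}

\subsection{Comparing forests}

\begin{definition}
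Let $S$ be a subforest of $T$. We always have $S\leq_0T$. We have $S\leq_{j+1}T$ iff for every $U\subseteq T$ of size at most $\kappa$ there is an embedding $e:T\to S$ which is the identity on $U\cap S$ and satisfies $e[T]\leq_jS$.
\end{definition}

\begin{lemma}[Transfer]\label{l:transfer}
If $S\leq_jT$ are subforests of $\Omega$, then $\Pbb(T)$ forces $\M(S)\prec_{b+j}\M(T)$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ was noted at the end of Section~2. Let $S\leq_{j+1}T$. It suffices to show that every $\Sigma^1_{b+j+1}$ formula persists downwards from $\M(T)$ to $\M(S)$. Indeed, these formulas include the $\Sigma^1_{b+j}$ and the $\Pi^1_{b+j}$ formulas, so we then have $\M(S)\prec_{b+j}\M(T)$ and hence upward persistence as well.

Suppose that $p\in\Pbb(T)$ forces that such a formula $\varphi(\tau)$ holds in $\M(T)$ and fails in $\M(S)$, where $\tau$ is a $\Pbb(S)$-name for the parameters. By Lemma~\ref{l:restriction}, already $p\res S$ forces that it fails in $\M(S)$. By the chain condition we may assume that $\tau$ is a $\Pbb(U\cap S)$-name for a subforest $U\subseteq T$ of size at most $\kappa$ which contains $\dom(p)$.

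Take an embedding $e$ for this $U$. Then $e(\tau)=\tau$ and $e(p)\leq p\res S$, and $e(p)$ forces that $\varphi(\tau)$ holds in $\M(e[T])$. By the induction hypothesis, applied to $e[T]\leq_jS$, the condition $e(p)$ forces that $\varphi(\tau)$ holds in $\M(S)$. This is a contradiction.
\end{proof}

We write $+$ for the disjoint sum of forests, $\kappa^+\cdot T$ for the sum of $\kappa^+$ copies of $T$, and $\widehat T$ for the result of putting a new root below the uncoloured forest $T$.

\begin{lemma}\label{l:sums}
The relation $\leq_j$ is reflexive. It is preserved by arbitrary disjoint sums, by passing from $S,T$ to $\widehat S,\widehat T$, and by giving all components of $S$ and $T$ one fixed colour.
\end{lemma}

\begin{proof}
Each assertion follows by induction on $j$. As embeddings use, respectively, the identity, the sum of the given embeddings, the given embedding extended to fix the new root, and the given embedding itself.
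\end{proof}

\begin{definition}
The uncoloured forests $B_j\subseteq C_j$ are defined as follows. $B_0$ is empty, $C_0$ consists of $\kappa^+$ roots, and
\[ B_{j+1}:=\kappa^+\cdot\widehat{C_j},\qquad C_{j+1}:=B_{j+1}+\kappa^+\cdot\widehat{B_j}. \]
A forest is \emph{$0$-positive} if it is nonempty. It is \emph{$(j+1)$-positive} if it has a root such that the forest of nodes strictly above this root is not $j$-positive.
\end{definition}

\begin{lemma}\label{l:marker}
$C_j$ is $j$-positive, $B_j$ is not $j$-positive, and $B_j\leq_jC_j$.
\end{lemma}

\begin{proof}
The first two assertions are immediate by induction, and the third is trivial for $j=0$. Assume $B_j\leq_jC_j$, and let $U\subseteq C_{j+1}$ have size at most $\kappa$. Choose a bijection from the components of $C_{j+1}$ onto those of $B_{j+1}$ which fixes every component of $B_{j+1}$ that meets $U$.

Define $e$ along this bijection. It is the identity on the components just mentioned. It maps every other copy of $\widehat{C_j}$ isomorphically onto its target. It maps every copy of $\widehat{B_j}$ onto the subforest $\widehat{B_j}$ of its target, which is a copy of $\widehat{C_j}$. Then $e$ is the identity on $U\cap B_{j+1}$, and $e[C_{j+1}]\leq_jB_{j+1}$ by Lemma~\ref{l:sums}.
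\end{proof}

\subsection{The structures $\M_I$}

Put $j:=k-b-1$. For a subset $I$ of $\kappa$ in $W$, let $F_I$ be the coloured forest whose part of colour $i$ is $C_j$ if $i\in I$ and $B_j$ otherwise. Thus $F_I\subseteq F_J$ for $I\subseteq J$. We identify $F_\kappa$ with a subforest of $\Omega$ in such a way that every node of $\Omega$ has $\kappa^+$ siblings outside $F_\kappa$. We abbreviate
\[ W_I:=W(F_I)\quad\mbox{and}\quad\M_I:=\M(F_I). \]
The letters $I,J$ always denote subsets of $\kappa$ that belong to $W$.

\begin{theorem}\label{t:buttons}\quad
\begin{enumerate}[(1)]
\item
If $I\subseteq J$, then $\M_I\prec_{k-1}\M_J$.
\item
There is a $\Sigma^1_k$ formula $\beta(i)$ with parameters in $W$ such that, for all $I$ and $i$, we have $\M_I\models\beta(i)$ iff $i\in I$.
\item
For every formula $\varphi(a)$ with parameters in $\M_I$, the relation
\[ \{(J,a): J\supseteq I\mbox{ and }\M_J\models\varphi(a)\} \]
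belongs to $W_I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemmas~\ref{l:sums} and~\ref{l:marker} we have $F_I\leq_jF_J$. Now apply Lemma~\ref{l:transfer}.

\smallskip

\noindent(2) We first show that $\sigma_s\in W_I$ iff $s\in F_I$. One direction is clear. For the other, suppose that $s\notin F_I$ and that $p\in\Pbb(\Omega)$ forces $\dot\sigma_s=\tau$ for a $\Pbb(F_I)$-name $\tau$. Let $t$ be the least node $\leq s$ outside $F_I$, and choose a sibling $t'\neq t$ outside $F_\kappa\cup\dom(p)$. Let $\pi$ be an automorphism of $\Omega$ which exchanges the nodes $\geq t$ with the nodes $\geq t'$ and fixes all others.

Then $\pi(\tau)=\tau$, and $p$ and $\pi(p)$ agree on their common domain. So $p\cup\pi(p)$ is a condition forcing $\dot\sigma_s=\dot\sigma_{\pi(s)}$, contrary to Theorem~\ref{t:template}(3).

The formulas $\Gen_n$ are absolute between $\M_I$ and $\M(W[G])$. Hence the tuples satisfying them in $\M_I$ are the $\sigma_s$ with $s\in F_I$, and under end extension these form a copy of $F_I$. For $\vec Y=Y_1,\ldots,Y_n$ and $n\geq0$ define
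\begin{align*}
\Pos_0^n(i,\vec Y) &\;:=\; \exists Y\,\Gen_{n+1}(i,\vec Y,Y),\\
\Pos_{l+1}^n(i,\vec Y) &\;:=\; \exists Y(\Gen_{n+1}(i,\vec Y,Y)\land\neg\Pos_l^{n+1}(i,\vec Y,Y)).
\end{align*}
The formula $\Pos^n_l$ has a $\Sigma^1_{b+l+1}$ prenex form. Let $\beta(i)$ be this form of $\Pos^0_j(i)$. In $\M_I$ it says that the part of $F_I$ of colour $i$ is $j$-positive. By Lemma~\ref{l:marker} this means $i\in I$.

\smallskip

\noindent(3) Let $\tau$ be a $\Pbb(F_I)$-name for the parameters, and suppose that $p\in\Pbb(F_J)$ forces $\M_J\models\varphi(a,\tau)$. We claim that $p\res F_I$ forces the same. Otherwise some $q\leq p\res F_I$ in $\Pbb(F_J)$ forces the negation.

The set $F_J\setminus F_I$ is a union of components, and each of their coloured isomorphism types occurs $\kappa^+$ times in it. So there is an automorphism $\pi$ of $F_J$ which is the identity on $F_I$ and satisfies $\dom(\pi(p))\cap\dom(q)\subseteq F_I$. For $S:=F_I\cup\dom(q)$ we have $q\leq p\res F_I=\pi(p)\res S$. By Lemma~\ref{l:restriction}, $q$ and $\pi(p)$ are compatible. But they force contradictory statements.

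Consequently, $\M_J\models\varphi(a)$ iff some element of $G\cap\Pbb(F_I)$ forces this in $\Pbb(F_J)$. This defines the relation inside $W_I$.
\end{proof}

\section{Independence}\label{s:models}

\subsection{Generic unions}

We now take directed unions of the structures $\M_I$, with the directed family chosen generically.

\begin{definition}
An \emph{index forcing} is a poset $\Sbb\in W$ which is ${<}\kappa$-closed in $W$, together with a map $s\mapsto I_s\subseteq\kappa$ in $W$ such that $t\leq s$ implies $I_t\supseteq I_s$. We write $\M_s$ for $\M_{I_s}$. For a filter $H$ that is $\Sbb$-generic over $W[G]$ we put
\[ \M^\Sbb:=\bigcup_{s\in H}\M_s. \]
We say that $\Sbb$ \emph{has joins} if for all $s$ and all $t_0,t_1\leq s$ there is a $t\leq s$ with $I_t\supseteq I_{t_0}\cup I_{t_1}$.
\end{definition}

Note that $t$ need not extend $t_0$ or $t_1$. Note also that every class of $\M^\Sbb$ belongs to $W[G]$.

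\begin{lemma}\label{l:union}
Let $\Sbb$ be an index forcing and $s\in H$.
\begin{enumerate}[(1)]
\item
$\M_s\prec_{k-1}\M^\Sbb$.
\item
A $\Sigma^1_k$ formula with parameters in $\M_s$ holds in $\M^\Sbb$ iff it holds in $\M_t$ for some $t\leq s$ in $H$. In particular, $\beta$ defines $\bigcup_{t\in H}I_t$ in $\M^\Sbb$.
\item
$\M^\Sbb$ satisfies $\aca$ if $\kappa=\omega$, and $\gbc^+$ if $\kappa$ is inaccessible.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from Theorem~\ref{t:buttons}(1) by the usual induction for unions of directed systems, and (2) follows from (1). Elementary comprehension holds in each $\M_t$ and hence in the union, and $W$ contains a bijection between $\kappa$ and $H_\kappa$. By Theorem~\ref{t:template}(1), $\Sbb$ is still ${<}\kappa$-closed in $W[G]$. So $\M^\Sbb$ is a set in a model $W[G][H]$ in which $H_\kappa$ is unchanged and $\kappa$ is regular. This gives the remaining schemas.
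\end{proof}

\begin{lemma}[Separation]\label{l:separation}
If $\Sbb$ has joins, then $\M^\Sbb\models\SSep$.
\end{lemma}

\begin{proof}
Let $\varphi_0,\varphi_1$ be $\Sigma^1_k$ formulas that are disjoint in $\M^\Sbb$, with parameters in $\M_{s_0}$ for some $s_0\in H$. The set
\[ E:=\{t\leq s_0:\M_t\models\exists a(\varphi_0(a)\land\varphi_1(a))\} \]
lies in $W[G]$ and does not meet $H$. By genericity some $s\leq s_0$ in $H$ has no extension in $E$. Put
\[ X:=\{a:\M_t\models\varphi_0(a)\mbox{ for some }t\leq s\}. \]
By Theorem~\ref{t:buttons}(3), $X$ is a class of $\M_s$. If $\M^\Sbb\models\varphi_0(a)$, then $a\in X$ by Lemma~\ref{l:union}(2).

Now suppose that $a\in X$ and $\M^\Sbb\models\varphi_1(a)$. Then there are $t_0,t_1\leq s$ with $\M_{t_0}\models\varphi_0(a)$ and $\M_{t_1}\models\varphi_1(a)$. Choose $t\leq s$ with $I_t\supseteq I_{t_0}\cup I_{t_1}$. By Theorem~\ref{t:buttons}(1), both formulas persist to $\M_t$. So $t\in E$, a contradiction.
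\end{proof}

\subsection{Bounded index sets}

Let $\Acal$ be a nonempty family of subsets of $\{0,1\}$. The index forcing $\Sbb_\Acal$ consists of all functions $s:\gamma\to\Acal$ with $\gamma<\kappa$, ordered by extension, with
\[ I_s:=\{[\xi,\varepsilon]:\xi<\gamma\mbox{ and }\varepsilon\in s(\xi)\}. \]

\begin{lemma}\label{l:bounded}
Let $\M:=\M^{\Sbb_\Acal}$.
\begin{enumerate}[(1)]
\item
If $\Acal=\{\{0\},\{1\},\{0,1\}\}$, then $\M$ satisfies $\SSep$ but not $\PSep$.
\item
If $\Acal=\{\{0\},\{1\}\}$, then $\M$ does not satisfy $\DCA$.
\item
If $\Acal=\{\{0\}\}$, then $\M$ satisfies $\PCA$ but not $\SAC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta_\varepsilon(\xi)$ for $\beta([\xi,\varepsilon])$. In cases (1) and (2), $\neg\beta_0$ and $\neg\beta_1$ are disjoint $\Pi^1_k$ properties of ordinals in $\M$. No $X\in W[G]$ separates them. To see this, extend a given condition of length $\gamma$ by the value $\{0\}$ if $\gamma\in X$, and by $\{1\}$ otherwise. The extension ensures that $X$ is wrong at $\gamma$, and $H$ contains such a condition by genericity.

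In case (1), $\Acal$ is closed under unions. So $\Sbb_\Acal$ has joins: extend $t_0$ and $t_1$ to the same length and take their pointwise union. Hence Lemma~\ref{l:separation} applies. In case (2), $\beta_1$ is equivalent to $\neg\beta_0$ on the ordinals of $\M$, and so $\DCA$ fails.

In case (3), $H$ is all of $\Sbb_\Acal$ and belongs to $W$. By Lemma~\ref{l:union}(2) and Theorem~\ref{t:buttons}(3), a $\Sigma^1_k$ formula with parameters in $\M_s$ defines in $\M$ a class of $\M_s$. This gives $\PCA$. Now write $\beta_0(\xi)$ as $\exists Y\theta(\xi,Y)$ with $\theta$ in $\Pi^1_{k-1}$. It holds in $\M$ for all $\xi$. A class collecting witnesses for all $\xi$ would lie in some $\M_s$. By Lemma~\ref{l:union}(1), $\M_s$ would then satisfy $\beta_0(\xi)$ for all $\xi$, although $I_s$ has size less than $\kappa$.
\end{proof}

\subsection{Adding choice}

To obtain $\SAC$ we need unbounded index sets. Let $\Hbb$ be Hechler's forcing as computed in $W$. Its conditions are the pairs $(\gamma,f)$ with $\gamma<\kappa$ and $f:\kappa\to\kappa$ in $W$. We have $(\gamma',f')\leq(\gamma,f)$ iff $\gamma'\geq\gamma$, $f'\geq f$ pointwise, and $f'\res\gamma=f\res\gamma$. It becomes an index forcing if we set
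\[ I_{(\gamma,f)}:=I_f:=\{[\xi,\eta]:\eta<f(\xi)\}. \]
We write $\M_f$ for $\M_{I_f}$.

\begin{lemma}\label{l:hechler}
$\M^\Hbb$ satisfies $\SSep$ and $\SAC$, but not $\PCA$.
\end{lemma}

\begin{proof}
If $(\gamma',f')$ and $(\gamma'',f'')$ extend $(\gamma,f)$, then so does $(\gamma,\max(f',f''))$. Thus $\Hbb$ has joins, and $\SSep$ holds.

Next we show that the set $D$ defined by $\beta$ in $\M^\Hbb$ is not in $W[G]$. Given $X\in W[G]$ and a condition $(\gamma,f)$, let $i:=[\gamma,f(\gamma)]$. If $i\in X$, pass to $(\gamma+1,f)$, which ensures $i\notin D$. Otherwise increase $f(\gamma)$ by one, which ensures $i\in D$. By genericity $D\neq X$. So $\PCA$ fails.

It remains to prove $\SAC$. Suppose that $\M^\Hbb\models\forall a\exists Y\varphi(a,Y)$, where $\varphi$ is $\Sigma^1_k$ with parameters in $\M_{s_0}$ and $s_0\in H$. Call $t\leq s_0$ \emph{bad} if there is an $a$ such that no $t'\leq t$ satisfies $\M_{t'}\models\exists Y\varphi(a,Y)$. By Lemma~\ref{l:union}(2), no element of $H$ is bad. Hence some $s\leq s_0$ in $H$ has no bad extension. We claim that the conditions $t$ with
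\begin{equation}\label{e:total}
\M_t\models\forall a\exists Y\varphi(a,Y)\tag{$**$}
\end{equation}
are dense below $s$.

Fix $(\gamma_0,f_0)\leq s$, enumerate $H_\kappa$ as $\{a_\alpha:\alpha<\kappa\}$, and work in $W[G]$. For $\gamma\geq\gamma_0$ the condition $(\gamma,f_0)$ is not bad. So for every $\alpha$ we can choose a function $f_{\alpha,\gamma}\geq f_0$ in $W$ with
\[ f_{\alpha,\gamma}\res\gamma=f_0\res\gamma\quad\mbox{and}\quad
   \M_{f_{\alpha,\gamma}}\models\exists Y\varphi(a_\alpha,Y). \]
By the chain condition, all these functions lie in a set which belongs to $W$ and has size at most $\kappa$ there. Hence there is an $f^*\in W$ that dominates each of them outside a bounded subset of $\kappa$. As $\kappa$ is regular,
\[ g(\gamma):=\sup\{f_{\alpha,\gamma}(\xi):\alpha\leq\gamma,\ \xi<\kappa,\ f_{\alpha,\gamma}(\xi)>f^*(\xi)\} \]
is less than $\kappa$ for every $\gamma\geq\gamma_0$. Theorem~\ref{t:template}(2) provides an $h\in W$ with $h(\gamma)>g(\gamma)$ for unboundedly many $\gamma$, and we may take $h$ nondecreasing. Let $f$ agree with $f_0$ below $\gamma_0$ and with $\max(f_0,f^*,h)$ from $\gamma_0$ on. Then $f\in W$ and $(\gamma_0,f)\leq(\gamma_0,f_0)$.

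Given $\alpha$, choose $\gamma\geq\max(\alpha,\gamma_0)$ with $h(\gamma)>g(\gamma)$. We check that $f_{\alpha,\gamma}\leq f$. For $\xi<\gamma$ we have $f_{\alpha,\gamma}(\xi)=f_0(\xi)$. For $\xi\geq\gamma$ we have either $f_{\alpha,\gamma}(\xi)\leq f^*(\xi)$ or
\[ f_{\alpha,\gamma}(\xi)\leq g(\gamma)<h(\gamma)\leq h(\xi). \]
Therefore $\exists Y\varphi(a_\alpha,Y)$ persists to $\M_f$. This proves the claim.

By genericity some $t\leq s$ in $H$ satisfies (\ref{e:total}). The axiom of choice in $W_{I_t}$ gives a class $Z$ with $\M_t\models\varphi(a,(Z)_a)$ for all $a$. Each of these statements persists to $\M^\Hbb$.
\end{proof}

\subsection{The complete diagram}

One further model is needed. It is the classical one, and we include the argument for completeness.

\begin{lemma}\label{l:constructible}
Assume $V=L$. Let the classes of $\M$ be the subsets of $H_\kappa$ that are $\Delta^1_k$ definable in $\M(L)$ with first order parameters. Then $\M\prec_k\M(L)$, and $\M$ satisfies $\SAC$ but not $\SSep$. Moreover, Lemma~\ref{l:union}(3) holds for $\M$.
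\end{lemma}

\begin{proof}
In $\M(L)$ the $\Sigma^1_k$ relations are closed under first order quantifiers, include universal relations, and can be uniformized by $\Sigma^1_k$ relations. For $\kapp a=\omega$ see \cite[5A]{moschovakis}. For $\kappa>\omega$, well-foundedness is elementary, so they are the $\Sigma_k$ relations of $L_{\kappa^+}$ with parameter $\kappa$. These are uniformized by choosing the $<_L$-least pair of a value and a witness.

It follows that $\M$ satisfies elementary comprehension and contains $<_L$, which gives the last assertion. It also follows that parameters from $\M$ can be eliminated from $\Sigma^1_k$ formulas. A unique solution of a $\Sigma^1_k$ formula is $\Delta^1_k$. So every nonempty $\Sigma^1_k$ family of classes with parameters in $\M$ has a member in $\M$, and hence $\M\prec_k\M(L)$. If $\forall a\exists Y\varphi(a,Y)$, uniformize $\varphi$ by $a\mapsto Y_a$. Then $\{(a,d):d\in Y_a\}$ is $\Delta^1_k$, which proves $\SAC$.

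Finally, let $U_0(d,a)$ and $U_1(d,a)$ be $\Sigma^1_k$ relations whose sections run through all pairs of $\Sigma^1_k$ subsets of $H_\kappa$. By uniformization, shrink them to disjoint $\Sigma^1_k$ relations $U_0',U_1'$ with the same union. Suppose that a class $X$ of $\M$ contains $\{d:U_0'(d,d)\}$ and is disjoint from $\{d:U_1'(d,d)\}$. Let $d$ be an index of the pair $(H_\kappa\setminus X,X)$. Then $d\notin X$ implies $U_0'(d,d)$, and $d\in X$ implies $U_1'(d,d)$. Both cases are contradictory.
\end{proof}

\begin{theorem}\label{t:main}
Consider either of the following settings.
\begin{enumerate}[(i)]
\item
The base theory is $\aca$, and $k\geq3$.
\item
The base theory is $\gbc^+$, $k\geq1$, and there is an inaccessible cardinal.
\end{enumerate}
Then one of the five schemas in (\ref{e:diagram}) follows from a set of the others iff it can be reached along the arrows from a member of that set. In particular,
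\[ \SSep+\SAC\;\nvdash\;\PCA\qquad\mbox{and}\qquad\SSep\;\nvdash\;\PSep. \]
\end{theorem}

\begin{proof}
Take $\kappa=\omega$ in (i) and $\kappa$ inaccessible in (ii). For each schema we need a model of the base theory in which it fails, while all schemas from which it cannot be reached hold. In view of (\ref{e:diagram}), these are provided as follows.
\[ \begin{array}{lll}
\mbox{fails} & \mbox{holds} & \mbox{model}\\ \hline
\PCA & \SSep,\ \SAC\quad & \mbox{Lemma~\ref{l:hechler}}\\
\PSep\quad & \SSep & \mbox{Lemma~\ref{l:bounded}(1)}\\
\SAC & \PCA & \mbox{Lemma~\ref{l:bounded}(3)}\\
\SSep & \SAC & \mbox{Lemma~\ref{l:constructible}}\\
\DCA & & \mbox{Lemma~\ref{l:bounded}(2)}
\end{array} \]
The models lie in $L$ or in forcing extensions. This suffices, since underivability is an arithmetical property.
\end{proof}

Together with the known results for $k=1,2$ we obtain the following.

\begin{corollary}
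For $k\geq1$, the theory $\aca_0+\SSep$ proves $\PCA$ iff $k=2$.
\end{corollary}

\begin{remark}
Some consistency assumption is needed for Theorem~\ref{t:main}(ii). We have not tried to find the weakest one.
\end{remark}

\section{Extensions}

The constructions apply to every $\kappa$ allowed by our convention. Take $\kappa=\omega_1$ and start from $L$. Elements of $H_{\omega_1}$ are coded by reals, so our structures become models of third order arithmetic. Under this coding, the $\Sigma^1_k$ formulas over $H_{\omega_1}$ correspond to the $\Sigma^2_k$ formulas. This gives the following, with no large cardinal assumption.

\begin{theorem}
For every $k\geq1$, the non-implications of Theorem~\ref{t:main} hold for the corresponding schemas about sets of reals in third order arithmetic. The models satisfy projective comprehension with third order parameters and contain a well-ordering of the reals. In particular, $\Sigma^2_1$ separation and $\Sigma^2_1$ choice together do not imply $\Pi^2_1$ comprehension.
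\end{theorem}

The base theories can also be strengthened considerably.

\begin{theorem}
Theorem~\ref{t:main} remains true if the base theory is extended by all $\Pi^1_{k+1}$ sentences which $\zfc$ proves to hold in the full structure over $H_\kappa$, where $\kappa$ is $\omega$ or an arbitrary inaccessible cardinal, respectively.
\end{theorem}

\begin{proof}
Such a sentence holds in every $\M_I$. Since $\Sigma^1_k$ formulas persist upwards, it holds in every $\M^\Sbb$. It also holds in $\M(L)$, and hence in the $\Sigma^1_k$ elementary substructure of Lemma~\ref{l:constructible}.
\end{proof}

In class theory with $k=1$ this covers elementary transfinite recursion, the existence of fixed points of positive elementary operators, and determinacy of open class games.

Another equivalent of $\atro$ is comprehension for $\Sigma^1_1$ formulas with at most one witness \cite[V.5.2]{simpson}. At level $k$ this principle says, for $\theta$ in $\Pi^1_{k-1}$: if for each $a$ there is at most one $Y$ with $\theta(a,Y)$, then $\{a:\exists Y\theta(a,Y)\}$ is a class. At the levels considered here it is no longer equivalent to separation.

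\begin{theorem}
In both settings of Theorem~\ref{t:main}, comprehension with at most one witness at level $k$ does not imply $\DCA$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:bounded}(2), it suffices to verify the principle in every $\M^\Sbb$. Let the parameters of $\theta$ lie in $\M_s$ with $s\in H$, and suppose that $\M^\Sbb\models\theta(a,Y)$. Choose $t\leq s$ in $H$ with $Y\in\M_t$. By Lemma~\ref{l:union}(1), $Y$ is the unique witness for $a$ in $\M_t$. So it is definable in $\M_t$ from parameters in $\M_s$, and Theorem~\ref{t:buttons}(3) gives $Y\in\M_s$. Hence $\exists Y\theta(a,Y)$ defines the same collection in $\M^\Sbb$ as in $\M_s$, and this collection is a class of $\M_s$.
\end{proof}

We close by relating the arguments to earlier work. That comprehension does not imply choice, the third line of the table above, is not new. For arithmetic it goes back to the model of Feferman and L\'evy; see \cite[VII.6]{simpson}, and Kanovei and Lyubetsky \cite{kl24} for refinements level by level. For classes it is due to Gitman and Hamkins; see also \cite{ghk}. The new content of the table lies in its first two lines.

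The closest relatives of Lemma~\ref{l:separation} concern the separation \emph{property} of descriptive set theory. There all sets exist, and the issue is the complexity of a separating set. Kanovei and Lyubetsky \cite{kl22}, following unpublished notes of Harrington, obtain this property for a prescribed lightface class of sets of integers. The idea of separating by means of what can still be forced comes from this line of work, as does the aim of making generic objects invisible below a given level. Hoffelner \cite{hoffelner} forces the $\mathbf{\Sigma}^1_1$ separation property on $\omega_1^{\omega_1}$. These are models of $\zfc$, so they satisfy full comprehension.

The statements $\beta(i)$ are independent buttons in the sense of Hamkins and L\"owe \cite{hl}, relative to our family of extensions. The forests $B_j$ and $C_j$ adapt Marker's method of raising quantifier complexity \cite{marker} and the back-and-forth trees of Hirschfeldt and White \cite{hw}. The relations $\leq_j$ are a variant of Keisler's sandwiches \cite[5.2]{ck}.

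\begin{thebibliography}{99}

\bibitem{ck}
C.~C. Chang and H.~J. Keisler, \emph{Model Theory}, third ed., North-Holland, 1990.

\bibitem{fgk}
S.-D. Friedman, V. Gitman, and V. Kanovei, \emph{A model of second-order arithmetic satisfying AC but not DC}, J. Math. Log. \textbf{19} (2019), 1850013.

\bibitem{fujimoto}
K. Fujimoto, \emph{A few more dissimilarities between second-order arithmetic and set theory}, Arch. Math. Logic \textbf{62} (2023).

\bibitem{ghk}
V. Gitman, J.~D. Hamkins, and A. Karagila, \emph{Kelley-Morse set theory does not prove the class Fodor principle}, Fund. Math. \textbf{254} (2021).

\bibitem{hl}
J.~D. Hamkins and B. L\"owe, \emph{The modal logic of forcing}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem{hw}
D.~R. Hirschfeldt and W.~M. White, \emph{Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures}, Notre Dame J. Formal Logic \textbf{43} (2002).

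\bibitem{hoffelner}
S. Hoffelner, \emph{Forcing $\mathbf{\Sigma}^1_1$-separation on $\omega_1^{\omega_1}$}, arXiv:2605.21175.

\bibitem{jensen}
R.~B. Jensen, \emph{Definable sets of minimal degree}, Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.

\bibitem{kl22}
V. Kanovei and V. Lyubetsky, \emph{A model in which the Separation principle holds for a given effective projective Sigma-class}, arXiv:2204.03915.

\bibitem{kl24}
V. Kanovei and V. Lyubetsky, \emph{On the significance of parameters and the projective level in the Choice and Comprehension axioms}, arXiv:2407.20098.

\bibitem{marker}
D. Marker, \emph{Non $\Sigma_n$ axiomatizable almost strongly minimal theories}, J. Symb. Log. \textbf{54} (1989).

\bibitem{montalban}
A. Montalb\'an, \emph{On the $\Pi^1_1$-separation principle}, Math. Log. Q. \textbf{54} (2008).

\bibitem{moschovakis}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second ed., American Mathematical Society, 2009.

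\bibitem{sato}
K. Sato, \emph{Relative predicativity and dependent recursion in second-order set theory and higher-order theories}, J. Symb. Log. \textbf{79} (2014).

\bibitem{schweber}
N. Schweber, \emph{Transfinite recursion in higher reverse mathematics}, J. Symb. Log. \textbf{80} (2015).

\bibitem{simpson}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second ed., Cambridge University Press, 2009.

\bibitem{steel}
J.~R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15} (1978).

\end{thebibliography}

\end{document}
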